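\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kp}{\kappa}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Skewless Clock Synchronization on\\ Directed and Asynchronous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the skewless clock synchronization algorithm of Mallada, Meng, Hack, Zhang and Tang. Its known parameter conditions require real Laplacian eigenvalues and simultaneous updates. We remove both assumptions without changing the algorithm. We first give explicit necessary and sufficient conditions for every connected directed graph under simultaneous updates. We then show that the earlier conditions are valid for all clock skews exactly when the network is reversible, and that in this case they also tolerate arbitrary update phases and slowly drifting timers. Finally, we prove exponential synchronization on every connected directed graph under every asynchronous schedule with polling intervals in a given range. This requires a bound on the polling interval that involves only the largest weighted degree, and a bound on the integral gain that involves the spectral gap. The first bound has the optimal constant. The second is asymptotically exact on directed rings with a fixed polling interval and, when the interval may vary, tight up to a graph-independent factor on every reversible network.
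\end{abstract}

\section{Introduction}

Computers agree on time by measuring offsets over a network and steering their clocks accordingly. The skewless algorithm of Mallada et al.~\cite{icnp,ton} does so with little machinery. Each node adjusts the rate of its clock using its latest offset and a moving average of earlier offsets. Clocks never jump, and frequency errors are never estimated.

The main result of \cite{icnp}, Theorem~3 there, gives necessary and sufficient conditions on the parameters under two assumptions. The first is that the Laplacian has real eigenvalues, which already fails for a uniform one-way loop of three nodes. The second is that all nodes update at the same instants, which presupposes a common time. The implementation tested in \cite{icnp} is in fact asynchronous. This paper determines what happens without these assumptions.

\subsection{Related Work and Contribution}

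The journal version \cite{ton} adds a study of noise and retains simultaneous updates. It remarks that the analysis can be extended to pseudo-synchronous operation, where nodes update when their own clocks reach common values. Carli and Zampieri~\cite{cz} prove local convergence in that mode for a protocol with offset corrections. Randomly timed updates are treated, for other protocols, in \cite{bclz,ssj}.

Reducing a synchronous network to one test per Laplacian eigenvalue is standard~\cite{fm}. It has given exact sampling conditions for other second-order protocols on directed graphs~\cite{cr,yu}. It is also known that continuous-time second-order consensus with fixed gains fails on long directed rings; see Tegling, Bamieh and Sandberg~\cite{tbs} and their references.

Our contributions are the following.
\begin{itemize}
\item Theorem~\ref{th:sync} gives the exact parameter region for every connected directed graph. The admissible polling intervals form a single window. Its lower end is positive as soon as one eigenvalue is not real.
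\item Theorem~\ref{th:rev} identifies the graphs on which the conditions of \cite{icnp} are valid for all skews. On these graphs, simultaneous updating is the worst choice of phases.
\item Theorem~\ref{th:async} drops both assumptions at once. It is global and deterministic, and each node may have its own time-varying polling interval.
\item Theorem~\ref{th:sharp} shows that Theorem~\ref{th:async} is sharp. Together they give the exact topology-independent bound on the polling interval (Corollary~\ref{cor}).
\end{itemize}
The proofs also use some classical ideas: Kolmogorov's cycle criterion~\cite{kelly}, the spectral gap of the symmetrized generator of a Markov chain~\cite{fill}, Datko's passage from square integrability to exponential decay~\cite{datko}, and parametric resonance~\cite{arnold}.

Section~\ref{sec:clocks} describes the clocks and the network, and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:analysis} states the results, Section~\ref{sec:examples} illustrates them, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

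\section{Clocks, Networks and Schedules}\label{sec:clocks}

There are $n\ge2$ nodes. The time estimate $x_i(t)$ of node $i$ is continuous and grows at rate $r_is_i$, where $r_i>0$ is an unknown constant skew and $s_i$ is a correction chosen by the node. An edge $ij$ of weight $\alpha_{ij}>0$ means that $i$ measures $x_j-x_i$. We set $\alpha_{ij}=0$ if there is no such edge. As in the convergence analysis of \cite{icnp}, measurements are exact.

Let $L$ be the Laplacian, $(Lx)_i=\sum_j\alpha_{ij}(x_i-x_j)$, and put
\[
R=\operatorname{diag}(r_i),\qquad H=RL,\qquad h_{ij}=r_i\alpha_{ij}.
\]
Thus $H$ is the Laplacian with weights $h_{ij}$, and it is similar to the matrix $LR$ used in \cite{icnp}.

The graph is always assumed \emph{connected}: some node can be reached from every node by a directed path. This is necessary for synchronization. It implies that $0$ is a simple eigenvalue of $H$, and the other eigenvalues have positive real part by Gershgorin's theorem. A \emph{component} is a strongly connected component. The \emph{root} is the unique component that no edge leaves.

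A \emph{schedule} gives each node update times $t^i_0\le0<t^i_1<t^i_2<\cdots$. For $0<\ut\le\tau$, the class $\Sch(\ut,\tau)$ consists of all schedules with
\[
\ut\le t^i_{k+1}-t^i_k\le\tau\qquad\text{for all }i,k.
\]
No relation between different nodes is assumed. The \emph{synchronous} schedule is $t^i_k=k\tau$.

\section{The Skewless Algorithm}\label{sec:alg}

We state Algorithm~1 of \cite{icnp} with the correction, the weighted offset and the moving average of node $i$ all multiplied by $r_i$. This is only a change of variables, and the nodes do not need to know $r_i$. Let $v_i=r_is_i$ and $e(t)=-Hx(t)$. Then $\dot x_i(t)=v_i[k]$ on $[t^i_k,t^i_{k+1})$, and
\begin{equation}\label{eq:alg}
\begin{aligned}
v_i[k+1]&=v_i[k]+\kp_1e_i[k]-\kp_2y_i[k],\\
y_i[k+1]&=p\,e_i[k]+(1-p)y_i[k],\\
e_i[k+1]&=e_i(t^i_{k+1}).
\end{aligned}
\end{equation}
We write $v(t)$, $y(t)$ and $\hat e(t)$ for the values of $v_i[k]$, $y_i[k]$ and $e_i[k]$ held at time $t$. The state is $z=(x,v,y,\hat e)\in\mathbb R^{4n}$.

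The algorithm \emph{synchronizes} if for every $z(0)$ there are $r^*$ and $x^*$ such that $x_i(t)-r^*t\to x^*$ for all $i$. The subspace
\[
\A=\{(c\one,c'\one,0,0):c,c'\in\mathbb R\}
\]
is invariant under every schedule. The algorithm \emph{synchronizes exponentially} if the distance from $z(t)$ to $\A$ decays exponentially. This implies synchronization, because the increments of $v_i$ then decay exponentially too.

Two combinations of the parameters appear throughout:
\[
\delta=\kp_1-\kp_2,\qquad \beta=\kp_2/p .
\]
Setting $w=v-\beta y$, we get from \eqref{eq:alg}
\begin{equation}\label{eq:pi}
v=w+\beta y,\qquad w_i[k+1]=w_i[k]+\delta e_i[k].
\end{equation}
So $\beta$ is a proportional gain and $\delta$ an integral gain.

\section{Analysis}\label{sec:analysis}

We begin with the synchronous schedule. We then free the phases of the nodes, and finally their polling intervals.

\subsubsection*{Notation}
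A polynomial or matrix is \emph{Schur} if its roots or eigenvalues lie in the open unit disc. For a component $C$, let $H_C$ be the corresponding principal submatrix of $H$. Let $(\xi_i)_{i\in C}$ be the positive vector of sum one with $\sum_{j\in C}\xi_jh_{ji}=\xi_i\sum_{j\in C}h_{ij}$. On $\mathbb R^C$ we use the inner product $\langle v,v'\rangle=\sum_i\xi_iv_iv_i'$ and its norm $\|\cdot\|$. Expanding the square gives
\begin{equation}\label{eq:dir}
\langle v,H_Cv\rangle=\frac12\sum_{i,j\in C}\xi_ih_{ij}(v_i-v_j)^2+\!\!\sum_{i\in C,\,j\notin C}\!\!\xi_ih_{ij}v_i^2 .
\end{equation}
Put $\Pi v=v-\langle v,\one\rangle\one$ if $C$ is the root, and $\Pi v=v$ otherwise. The \emph{spectral gap} $\gamma$ is the largest number such that
\begin{equation}\label{eq:gap}
\langle v,H_Cv\rangle\ge\gamma\|\Pi v\|^2\quad\text{for all $C$ and all }v\in\mathbb R^C.
\end{equation}
It is positive by \eqref{eq:dir}. The largest weighted degree is $\rho=\max_i\sum_jh_{ij}$.

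\subsection{Asymptotic Behavior}

Under the synchronous schedule, each eigenvalue $\mu$ of $H$ contributes the polynomial $g_{\tau\mu}$, where
\[
g_\nu(\lambda)=(\lambda-1)^2(\lambda-1+p)+\nu\,[\kp_1(\lambda-1)+p\delta].
\]
The next lemma is essentially in \cite{icnp,ton}, with $g_\nu$ as printed in \cite{ton}. We include a short proof.

\begin{lemma}[Modes]\label{lem:modes}
Under the synchronous schedule, the algorithm synchronizes if and only if $0<p<2$ and $g_{\tau\mu}$ is Schur for every nonzero eigenvalue $\mu$ of $H$. In that case the map $z(0)\mapsto z(\tau)$ is Schur on $\mathbb R^{4n}/\A$.
\end{lemma}

It remains to find all complex $\nu$ for which $g_\nu$ is Schur. For $0<p<2$ and $\delta>0$, define
\begin{gather*}
a=\frac2p-1,\qquad b=a+\frac{2\beta}{\delta},\\
M(u)=\frac{4u^2}{\delta(1+u^2)}\sqrt{\frac{1+a^2u^2}{1+b^2u^2}},\\
\phi(u)=\arctan bu-\arctan au-2\arctan u .
\end{gather*}
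If also $\delta<\beta$, that is $b>a+2$, define
\[
u_*=\sqrt{\frac{b-a-2}{b-a+2ab}},\qquad
\nu_*=\frac{p(\kp_2-p\delta)}{(\kp_1-p\delta)^2}.
\]

\begin{lemma}[Stability Region]\label{lem:region}
Let $0<p<2$, $\delta>0$ and $\nu\in\mathbb C$. Then $g_\nu$ is Schur if and only if $\delta<\beta$ and $\nu$ belongs to
\[
\Lambda=\{M(u)\exp(\ii\theta):0<u<u_*,\ |\theta|<\phi(u)\}.
\]
When $\delta<\beta$, the function $M$ increases strictly from $0$ to $\nu_*$ on $[0,u_*]$. On the same interval $\phi$ increases strictly from $0$ to a maximum $\phi_{\max}<\pi/2$ and then decreases strictly to $0$.
\end{lemma}

\subsection{Necessary and Sufficient Conditions on Directed Graphs}

For $0\le\theta<\phi_{\max}$, let $u_-<u_+$ be the two solutions of $\phi(u)=\theta$ in $[0,u_*]$, and put $\nu_\pm(\theta)=M(u_\pm)$.

\begin{theorem}[Parameter Values for Every Graph]\label{th:sync}
Let $\mu_1,\dots,\mu_{n-1}$ be the nonzero eigenvalues of $H$, and let $\theta_l=|\arg\mu_l|$. Under the synchronous schedule, the algorithm synchronizes if and only if
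\begin{enumerate}
\item[(i)] $0<p<2$;
\item[(ii)] $0<\kp_1-\kp_2<\kp_2/p$;
\item[(iii)] $\theta_l<\phi_{\max}$ for all $l$, and
\[
\max_l\frac{\nu_-(\theta_l)}{|\mu_l|}<\tau<\min_l\frac{\nu_+(\theta_l)}{|\mu_l|}.
\]
\end{enumerate}
\end{theorem}

Since $\nu_-(0)=0$ and $\nu_+(0)=\nu_*$, for a real spectrum with largest eigenvalue $\mu_{\max}$ these conditions become
\begin{equation}\label{eq:old}
0<p<2,\qquad0<\delta<\beta,\qquad\tau\mu_{\max}<\nu_* .
\end{equation}
They are equivalent to those of \cite[Theorem 3]{icnp}, whose further inequality $3p\delta<2\kp_1$ says $b>2$ and is implied.

It is $H$, and not only $L$, whose spectrum must be real for \eqref{eq:old} to apply (see Example~2). As the skews are unknown, one wants to know when this holds for every $R$. Call the graph \emph{reversible} if, along every directed cycle, the product of the weights equals the product of the weights of the reversed edges. This property does not depend on $R$. It holds for acyclic graphs, symmetric graphs and symmetric graphs with a leader. By Kolmogorov's criterion~\cite{kelly}, it is equivalent to $\xi_ih_{ij}=\xi_jh_{ji}$ inside each component. Each $H_C$ is then self-adjoint, so $H$ has a real spectrum and $\gamma$ is its smallest nonzero eigenvalue.

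\begin{theorem}[Reversible Networks]\label{th:rev}
(a) On a reversible graph, with any skews, the following are equivalent:
\begin{enumerate}
\item the conditions \eqref{eq:old} hold;
\item the algorithm synchronizes under the synchronous schedule;
\item there is $\ut<\tau$ such that the algorithm synchronizes exponentially under every schedule in $\Sch(\ut,\tau)$.
\end{enumerate}
(b) If the graph is not reversible, there are skews for which $H$ has a nonreal eigenvalue. With these skews and any $p,\kp_1,\kp_2$, synchronization fails under the synchronous schedule for all sufficiently small $\tau$.
\end{theorem}

In particular, \eqref{eq:old} covers the way the algorithm is implemented in \cite{icnp}, where each node updates every $\tau$ seconds with its own phase.

\subsection{Synchronization under Arbitrary Schedules}

We now allow any connected graph and any range of polling intervals. Put
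\[
\sigma=\frac{2+p}{p^2}\,\kp_2\tau\rho,\qquad p_*=\min\{p,2-p\}.
\]

\begin{theorem}[Every Graph and Every Schedule]\label{th:async}
Let $0<p<2$, $\kp_2>0$ and $0<\ut\le\tau$. Suppose that $\sigma<1$ and
\begin{equation}\label{eq:main}
0<\kp_1-\kp_2<\frac{(1-\sigma)\,\beta^2\,\ut\,\gamma}{\big(1+3\sqrt{\beta\tau\gamma}/p_*\big)^2}.
\end{equation}
Then the algorithm synchronizes exponentially under every schedule in $\Sch(\ut,\tau)$, at a rate that does not depend on the schedule.
\end{theorem}

Eigenvalues do not govern such schedules, so the proof uses two energy estimates. The first bounds the disagreement of the clock rates by the offsets, using that each node is time invariant in its own update index. The second bounds the offsets by the disagreement of the rates, using the variance of the integrator states in \eqref{eq:pi}. Condition \eqref{eq:main} makes the product of the two gains less than one.

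\begin{theorem}[Sharpness]\label{th:sharp}
Let $0<p<2$ and $\kp_2>0$.

(a) Fix $p,\kp_2,\tau,\rho$. Consider the directed ring on $n$ nodes with weights $h_{i,i+1}=\rho$, whose gap is $\gamma_n=2\rho\sin^2(\pi/n)$. Suppose that, for infinitely many $n$, the gain $\kp_1=\kp_2+\delta_n$ synchronizes this ring under the synchronous schedule. Then, along these $n$,
\[
\limsup\frac{\delta_n}{\beta^2\tau\gamma_n}\le1-\sigma .
\]
In particular $\sigma\le1$.

(b) Let $\ut<\tau$. There is a constant $c$, depending only on $p$ and $\ut/\tau$, such that synchronization under every schedule in $\Sch(\ut,\tau)$ forces $\delta\le c\beta^2\tau\mu$ for every real eigenvalue $\mu>0$ of $H$. On a reversible graph it therefore forces $\delta\le c\beta^2\tau\gamma$.
\end{theorem}

The denominator in \eqref{eq:main} tends to $1$ as $\gamma\to0$. So for $\ut=\tau$, part (a) shows that \eqref{eq:main} is asymptotically exact on long rings, including the factor $1-\sigma$.

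Part (b) shows that the topology-independent parameters of \cite{icnp} do not survive timer jitter. Given any gains and any $\ut<\tau$, some schedule defeats them on every sufficiently long symmetric path with fixed weights. The same example shows that $\ut$ in Theorem~\ref{th:rev} must depend on the graph.

Thus $\kp_1-\kp_2$ has to be tuned to the network. The other parameters need only a bound on the degrees, and we can say exactly which values work.

\begin{corollary}[Topology-Independent Bound]\label{cor}
Fix $p$, $\kp_2$, $0<\ut\le\tau$ and $\hat\rho>0$. The following are equivalent:
\begin{enumerate}
\item $0<p<2$, $\kp_2>0$ and
\begin{equation}\label{eq:top}
\tau\le\frac{p^2}{(2+p)\,\kp_2\,\hat\rho};
\end{equation}
\item on every connected network with $\rho<\hat\rho$, every sufficiently small $\kp_1-\kp_2>0$ gives exponential synchronization under all schedules in $\Sch(\ut,\tau)$;
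\item on every connected network with $\rho<\hat\rho$, some $\kp_1$ gives synchronization under the synchronous schedule.
\end{enumerate}
\end{corollary}

\section{Examples}\label{sec:examples}

We evaluate the results at the default values of \cite{icnp}, namely $p=0.99$, $\kp_1=1.1$ and $\kp_2=1$.

\smallskip\noindent{\bf Example 1 (One-way loops):}
Here $\phi_{\max}\approx48^\circ$. A directed ring with equal weights $h_{i,i+1}$ has an eigenvalue of argument $90^\circ-180^\circ/n$. By Theorem~\ref{th:sync}, no synchronous polling interval works on such a ring if $n\ge5$.

\smallskip\noindent{\bf Example 2 (Effect of the skews):}
The directed triangle with weights $1,1,4$ has Laplacian eigenvalues $0,3,3$. With skews $(1,1,r)$, the nonzero eigenvalues of $H$ solve $\mu^2-(2+4r)\mu+1+8r=0$. The discriminant is $16r(r-1)$. For every $r<1$ they are not real, and all sufficiently small $\tau$ fail. So the real spectrum assumed for $L$ in \cite[Theorem 3]{icnp} has to be assumed for $LR$.

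\smallskip\noindent{\bf Example 3 (Cost of generality):}
For $\hat\rho=0.7$, the topology-independent bound of \cite{icnp} is about $636$\,ms. It covers real spectra and simultaneous updates. The bound \eqref{eq:top} is about $468$\,ms. Once $\kp_1$ is lowered according to \eqref{eq:main}, it covers every connected graph and every schedule in $\Sch(\ut,\tau)$.

\section{Conclusion}\label{sec:concl}

The skewless algorithm needs neither real eigenvalues nor simultaneous updates. We found its exact parameter region on every directed graph under the synchronous schedule, and the exact region that tolerates all phases on reversible graphs. For arbitrary graphs and schedules, we found the exact topology-independent polling bound and an explicit range for the integral gain. That range is sharp in the sense of Theorem~\ref{th:sharp}. We do not claim that it is the exact range for each individual graph.

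\appendix

\subsection{Proof of Lemma~\ref{lem:modes}}
\begin{IEEEproof}
From the first update on, $\hat e=-Hx$ at the times $k\tau$. At these times $(x,v,y)$ evolves by the matrix
\[
A(H)=\begin{bmatrix}I&\tau I&0\\-\kp_1H&I&-\kp_2I\\-pH&0&(1-p)I\end{bmatrix}.
\]
Triangularizing $H$ shows that its characteristic polynomial is $\prod_\mu g_{\tau\mu}$. The double root $1$ of $g_0=(\lambda-1)^2(\lambda-1+p)$ belongs to $\A$. Under the stated conditions all remaining roots are in the open unit disc. This proves sufficiency and the last assertion.

Conversely, suppose that the algorithm synchronizes. By linearity we may use complex initial states. Let $Hq=\mu q$ with $\mu\ne0$ and $q\ne0$, and take $x,v,y$ to be multiples of $q$. Their coefficients evolve by the $3\times3$ matrix $A(\mu)$. Since $Hx\to0$, we get $x\to0$, hence $v\to0$, hence $\kp_2y\to0$.

If $\kp_2=0$, the upper left $2\times2$ block of $A(\mu)$ would be Schur. This is impossible because its trace is $2$. So $\kp_2\neq0$ and $A(\mu)$ is Schur. Finally, take $x,v,y$ to be multiples of $\one$. The second difference of $x(k\tau)$ is then $-\tau\kp_2(1-p)^ky(0)$. It must tend to zero, so $|1-p|<1$.
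\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:region}}
\begin{IEEEproof}
\emph{Shape of $\Lambda$.} Let $b>a+2$. Then $u_*<1$, and on $(0,1]$
\[
\frac{uM'(u)}{M(u)}=\frac2{1+u^2}+\frac{a^2u^2}{1+a^2u^2}-\frac{b^2u^2}{1+b^2u^2}>0 .
\]
The angle $\phi(u)$ is an argument of $(1+\ii bu)(1-\ii au)(1-\ii u)^2$, whose imaginary part is $(b-a+2ab)\,u\,(u_*^2-u^2)$. Since $\phi(0)=0$ and $\phi<\pi/2$ for $u\ge0$, it follows that $\phi>0$ on $(0,u_*)$ and $\phi(u_*)=0$. Moreover,
\[
(1+b^2u^2)\phi'(u)=b-a\frac{1+b^2u^2}{1+a^2u^2}-2\frac{1+b^2u^2}{1+u^2}
\]
decreases strictly for $u>0$. So $\phi$ has the stated shape. The set $\Lambda$ is the interior of the Jordan curve $M(u)\exp(\ii\phi(u))$, $|u|\le u_*$.

\emph{Boundary of the stable set.} Now let $b$ be arbitrary, and let $\Omega$ be the set of $\nu$ for which $g_\nu$ is Schur. It is open. Since $g_\nu(1)=p\delta\nu$, it is bounded and omits $0$. For $\nu\ne0$ we substitute $\lambda=(s+1)/(s-1)$, as in \cite{icnp}. Then $\nu\in\Omega$ if and only if all roots of
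\[
P(s)=(s-1)^2(s+b)+\frac{4}{\delta\nu}(s+a)
\]
have negative real part.

Suppose that $\Omega\ne\emptyset$. The roots of $P$ sum to $-B$, where $B=b-2$, so $B>0$. Being bounded and open, $\Omega$ has nonzero boundary points. Let $\nu$ be any of them. Then
\[
P(s)=(s-\ii\omega)(s^2+c_1s+c_0),
\]
where $\omega$ is real and the roots $s_1,s_2$ of the quadratic have real part at most $0$. Comparing the coefficients of $s^2$, and evaluating at $s=-a$, gives
\[
c_1=B+\ii\omega,\qquad c_0=a(B-c)+\ii\omega c,
\]
where $c=a+(1+a)^2(b-a)/(a^2+\omega^2)$. We have $c>0$, because $b>2$ and
\[
c\,(a^2+\omega^2)=a\omega^2+(1+a)^2b-a-2a^2 .
\]
Direct expansion now gives
\begin{align*}
0&\le\re s_1\,\re s_2\,|s_1+\bar s_2|^2\\
&=\re c_1\,\re(c_1\bar c_0)-(\im c_0)^2=(B-c)(aB^2+\omega^2c).
\end{align*}
Hence $B\ge c$, which rearranges to
\[
(b-a-2)\,\omega^2\ge b-a+2ab .
\]
The right side is positive. So $b>a+2$, and $u=1/\omega$ satisfies $|u|\le u_*$. Solving $P(\ii/u)=0$ for $\nu$ gives
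\[
\nu=\frac{4u^2(1-\ii au)}{\delta(1+\ii u)^2(1-\ii bu)}=M(u)\exp(\ii\phi(u)).
\]
Thus $\partial\Omega\subset\partial\Lambda$. Each of the two components of $\mathbb C\setminus\partial\Lambda$ is therefore contained in $\Omega$ or disjoint from it. As $\Omega$ is nonempty, open and bounded, $\Omega=\Lambda$.

\emph{Nonemptiness.} Let $b>a+2$, $\nu>0$ and $W=4/(\delta\nu)$. Then $P=s^3+Bs^2+(1-2b+W)s+b+aW$. By the Routh--Hurwitz test, it is stable exactly when $B(1-2b+W)>b+aW$, that is, when
\begin{equation}\label{eq:nustar}
\nu<\frac{2(b-a-2)}{\delta(b-1)^2}=\nu_* .
\end{equation}
So $\Omega\ne\emptyset$, and comparison with $\Lambda$ gives $M(u_*)=\nu_*$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:sync}}
\begin{IEEEproof}
By Lemma~\ref{lem:modes} we may assume (i), and must decide when all $g_{\tau\mu_l}$ are Schur. If $\delta=0$, they have the root $1$. If $\delta<0$, note that $g_\nu$ is unchanged when $\kp_1,\kp_2,\nu$ all change sign. By Lemma~\ref{lem:region}, $-\tau\mu_l$ would then have to lie in the right half-plane, which is false.

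If $\delta>0$, Lemma~\ref{lem:region} gives the conditions $\delta<\beta$ and $\tau\mu_l\in\Lambda$ for all $l$. By the shapes of $M$ and $\phi$, the latter says that $\theta_l<\phi_{\max}$ and $\nu_-(\theta_l)<\tau|\mu_l|<\nu_+(\theta_l)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:rev}(a)}
\begin{IEEEproof}
Statements 1) and 2) are equivalent by Theorem~\ref{th:sync}, and 3) implies 2). Assume 1).

For $\theta\in(0,\tau]^n$, let node $i$ update at the times $\theta_i+k\tau$. Let $F(\theta)$ be the map $z(0)\mapsto z(\tau)$ on $\mathbb R^{4n}/\A$. It is continuous in $\theta$, since updates do not change $x$ and so simultaneous updates commute. By Lemma~\ref{lem:modes}, $F(\tau\one)$ is Schur. In Steps 1 and 2 we show that no $F(\theta)$ has an eigenvalue $\lambda$ with $|\lambda|=1$. By connectedness, every $F(\theta)$ is then Schur.

\emph{Step 1: $\lambda\ne1$.} The period map has only the eigenvalue $1$ on $\A$. So there would be a nonzero complex solution with $z(t+\tau)=\lambda z(t)$. Let $v_i,e_i$ be its held values on $I_i=[\theta_i,\theta_i+\tau)$. From \eqref{eq:alg} and $\dot e=-Hv$,
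\begin{gather*}
(\lambda-1)(\lambda-1+p)v_i=[\kp_1(\lambda-1)+p\delta]\,e_i,\\
(\lambda-1)e_i=-\int_{I_i}(Hv(t))_i\,dt .
\end{gather*}
If $v\equiv0$, then $x$ is constant, hence zero, and $z\equiv0$ follows. Otherwise, choose a component $C$ on which $v$ is not zero, such that $v_j=0$ for every edge $ij$ leaving $C$. Eliminate $e_i$, multiply by $\xi_i\bar v_i$ and sum over $C$. The functions $\overline{v_i(t)}(Hv(t))_i$ have period $\tau$, so each $I_i$ may be replaced by $[0,\tau]$. We obtain $g_\nu(\lambda)=0$ for
\[
\nu=\frac{\int_0^\tau\sum_{i\in C}\xi_i\overline{v_i(t)}\,(H_Cv(t))_i\,dt}{\sum_{i\in C}\xi_i|v_i|^2}.
\]
Since $H_C$ is self-adjoint and $|v_i(t)|=|v_i|$, we have $0\le\nu\le\tau\mu_{\max}<\nu_*$. For such $\nu$, the polynomial $g_\nu$ has no root $\lambda\ne1$ on the unit circle. This is a contradiction.

\emph{Step 2: $\lambda=1$.} Suppose that $z(t+\tau)-z(t)\in\A$ for all $t\ge0$. We must show that $z\in\A$. The held values $\hat e$ and $y$ are constant, so $y=\hat e$. All $v_i$ jump by a common amount $\Delta$, and $\Delta=\delta\hat e_i$ by \eqref{eq:alg}.

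Let $\psi_i(t)=\vartheta(1-\vartheta)$, where $\vartheta$ is the fractional part of $(t-\theta_i)/\tau$. A continuous piecewise linear function whose slope jumps by $\Delta$ at the times $\theta_i+k\tau$ has the form
\[
x_i(t)=\frac{\Delta}{2\tau}t^2+\frac{\Delta\tau}2\psi_i(t)+c_i't+c_i .
\]
The $c_i'$ are all equal, since $x(t+\tau)-x(t)$ is a multiple of $\one$. Hence
\[
\frac\Delta\delta=e_i(\theta_i)=-(Hc)_i+\frac{\Delta\tau}{2}\sum_jh_{ij}\psi_j(\theta_i).
\]
Averaging over the root with weights $\xi_i$ removes $Hc$. We have $0\le\psi_j\le1/4$, and $H_{ii}\le\mu_{\max}$ by self-adjointness. So $|\Delta|\le|\Delta|\,\delta\tau\mu_{\max}/8$. But $\delta\tau\mu_{\max}<\delta\nu_*<1$ by \eqref{eq:nustar}. Therefore $\Delta=0$ and $Hc=0$, so $z\in\A$.

\emph{Step 3: drifting phases.} Let $K\ge1$ bound the transition maps on $\mathbb R^{4n}/\A$ over time spans at most $\tau$, for all schedules in $\Sch(\tau/2,\tau)$. Let $\epsilon=\tau/(20n)$. Call a time \emph{free} if it is at distance at least $2\epsilon$ from all updates. At most $3n$ updates lie within $2\epsilon$ of a given interval of length $\tau$. Since $3n\cdot4\epsilon<\tau$, the interval contains a free time.

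By compactness, there is $N$ such that $F(\theta)^N$ has norm at most $1/(4K)$ for all $\theta\in[\epsilon,\tau-\epsilon]^n$. Take $\ut<\tau$ with $N(\tau-\ut)\le\epsilon$. Starting at a free time, each node updates exactly once in each of the next $N$ windows of length $\tau$. The phase vectors of these windows lie in $[\epsilon,\tau-\epsilon]^n$, and differ from the first by at most $N(\tau-\ut)$ in each coordinate.

By uniform continuity of $F$, the transition map over these $N$ windows has norm at most $1/(2K)$ if $\ut$ is close enough to $\tau$. Waiting for the next free time costs at most a factor $K$. So the distance to $\A$ is halved from one free time to another within time $(N+1)\tau$. This proves 3).
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:rev}(b)}
\begin{IEEEproof}
The second assertion follows from the first by Theorem~\ref{th:sync}, since $\nu_-(\theta)>0$ for $\theta>0$.

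Say that a square matrix $Q$ has property (R) if $DQ$ has a real spectrum for every positive diagonal $D$. Letting entries of $D$ tend to $0$ shows that (R) passes to principal submatrices. Letting $D_{jj}\to\infty$ in $\det(Q-\lambda D^{-1})$ shows that it passes to the Schur complement of a nonzero diagonal entry $Q_{jj}$. In both cases we use that a nonzero limit of real-rooted polynomials is real-rooted.

Suppose that $L$ has (R) but is not reversible. Take a shortest directed cycle whose forward product $c_+>0$ differs from its backward product $c_-$. It has at least three nodes. It also has no chord $ij$. Indeed, such a chord and the arc from $j$ to $i$ form a shorter cycle, whose two products agree, so $\alpha_{ji}>0$. Then $ji$ and the arc from $i$ to $j$ form another shorter cycle. Multiplying the two equalities gives $c_+=c_-$.

Restrict $L$ to this cycle, and take Schur complements one node at a time until three nodes remain. Each step keeps the off-diagonal entries nonpositive and the row sums nonnegative, so the diagonal stays positive. It shortens the cycle and divides $c_+$ and $c_-$ by the same pivot.

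We reach a $3\times3$ matrix $Q$ with property (R), a positive diagonal, and off-diagonal entries $-m_{ij}\le0$. Its cycle products $c_+$ and $c_-$ are distinct. Let $N$ have off-diagonal entries $m_{ij}$ and diagonal entries $n_i\ge0$, to be chosen. Then $D=Q+N$ is positive diagonal, and $D^{-1}N=I-D^{-1}Q$ has real eigenvalues. Their elementary symmetric functions satisfy Newton's inequality
\begin{equation}\label{eq:newton}
E_2^2\ge3E_1E_3 .
\end{equation}
Put $q_{ij}=m_{ij}m_{ji}$, so that
\[
\det N=n_1n_2n_3-n_1q_{23}-n_2q_{13}-n_3q_{12}+c_++c_- .
\]
If all $q_{ij}>0$, choose the $n_i$ so that $n_in_j=q_{ij}$ for $i\ne j$. Then $E_1>0$, $E_2=0$ and $\det N=(\sqrt{c_+}-\sqrt{c_-})^2>0$. This contradicts \eqref{eq:newton}.

Otherwise, say $q_{12}=0$. Choose $n_1=q_{13}/n_3$ and $n_2=q_{23}/n_3$, and let $n_3\to\infty$. Then $E_1\to1$ and $E_2=O(n_3^{-2})$, while $n_3E_3$ has a positive limit. This again contradicts \eqref{eq:newton}.
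\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:async}}
\begin{IEEEproof}
Put
\[
\chi^2=\frac{\delta}{\beta^2\ut\gamma},\qquad\eta^2=\beta\tau\gamma,\qquad K=1+\frac{3\eta}{p_*},
\]
with $\chi,\eta>0$. Condition \eqref{eq:main} says that $\chi^2K^2<1-\sigma$. Also $2\beta\tau\rho=2p\sigma/(2+p)<1$. Therefore
\begin{equation}\label{eq:consts}
\beta\tau\sqrt{2\rho\gamma}\le\eta,\quad 2\delta\tau\rho\le\chi^2\eta^2,\quad\delta\tau\gamma\le\chi^2\eta^4 .
\end{equation}

We first study one component $C$ in isolation, with all variables outside $C$ set to zero. Then $e=-H_Cx$, $\dot e=-H_Cv$ and $\Pi e=e$. Let $Z=|z(0)|$ and $T\ge\tau$. Constants in $O(\cdot)$ do not depend on $T$, $z(0)$ or the schedule. Since polling intervals are at least $\ut$, the state is $O(Z)$ on $[0,\tau]$. This accounts for all contributions from times up to $t^i_1$.

\emph{Step 1: notation and offset increments.} On $[t^i_k,t^i_{k+1})$ let $\ell_i(t)=t^i_{k+1}-t^i_k$ and $\vartheta_i(t)=(t-t^i_k)/\ell_i(t)$. With products taken coordinatewise, define
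\[
d=e-\hat e,\qquad f=\hat e-y,\qquad\bar w=w+\delta\vartheta\hat e .
\]
By \eqref{eq:pi}, $\bar w$ is continuous, and the derivative of $\bar w_i$ is $\delta\hat e_i/\ell_i$. We will bound
\[
J=\int_0^T\langle v,H_Cv\rangle\,dt,\qquad S=\int_0^T\sum_i\xi_i\frac{\hat e_i^2}{\ell_i}\,dt .
\]
Let $N_i\ge1$ be the index of the last update of node $i$ up to time $T$. For $1\le k\le N_i$, let $I^i_k=[t^i_k,t^i_{k+1}]\cap[0,T]$, and let $d_i[k]$ be the increment of $e_i$ over $I^i_k$.

Put $E_i=\sum_jh_{ij}(v_j-v_i)^2$. By Cauchy--Schwarz, $\dot e_i^2\le\rho E_i$. So $d_i[k]^2$, and also $d_i(t)^2$ for $t\in I^i_k$, are at most $\tau\rho\int_{I^i_k}E_i$. By \eqref{eq:dir}, $\sum_i\xi_iE_i\le2\langle v,H_Cv\rangle$. Hence
\begin{equation}\label{eq:D}
\sum_i\xi_i\sum_{k=1}^{N_i}d_i[k]^2\le2\tau\rho J .
\end{equation}
From \eqref{eq:alg}, $f_i[k+1]=(1-p)f_i[k]+d_i[k]$ for $1\le k<N_i$. This filter has $\ell^2$ gain at most $1/p_*$. Writing $\|\cdot\|_T$ for the $L^2$ norm on $[0,T]$ induced by $\|\cdot\|$, we get
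\begin{equation}\label{eq:df}
\begin{aligned}
\|d\|_T&\le\tau\sqrt{2\rho J}+O(Z),\\
\|f\|_T&\le\tau\sqrt{2\rho J}/p_*+O(Z).
\end{aligned}
\end{equation}

\emph{Step 2: first estimate.} We evaluate $-J=\int_0^T\langle w+\beta y,\dot e\rangle\,dt$ node by node, omitting the index $i$.

For one interval $I_k$, write $e,f,y,d$ for $e[k],f[k],y[k],d[k]$. Put $e^+=e+d$ and $f^+=(1-p)f+d$. Since $y=e-f$, expansion gives the identity
\begin{align*}
yd={}&\tfrac12\big[(e^+)^2+(f^+)^2\big]-\tfrac12\big[e^2+f^2\big]\\
&-\big(\tfrac12+\tfrac1p\big)d^2+\big(\tfrac1p-\tfrac12\big)(d-pf)^2 .
\end{align*}
The last term is nonnegative. Sum over $1\le k\le N$, noting that $e^+=e(T)$ for $k=N$. Then sum over the nodes with weights $\xi_i$ and use \eqref{eq:D}. Since $\beta(\frac12+\frac1p)\,2\tau\rho=\sigma$,
\begin{equation}\label{eq:y}
\beta\int_0^T\langle y,\dot e\rangle\,dt\ge\frac\beta2\|e(T)\|^2-\sigma J-O(Z^2).
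\end{equation}

For the other term, substitute $w=\bar w-\delta\vartheta\hat e$ and integrate by parts. At each node,
\[
\int_0^T\!w\dot e\,dt=\big[\bar we\big]_0^T-\delta\!\int_0^T\frac{\hat e^2}{\ell}\,dt-\delta\!\int_0^T\!\hat e\Big(\frac d\ell+\vartheta\dot e\Big)dt .
\]
Inside $I_k$, the last bracket is the derivative of $\vartheta d$. So $I_k$ contributes $\vartheta_ke[k]d[k]$ to the last integral, where $\vartheta_k=\int_{I_k}dt/\ell\le1$. We have $\sum_k\vartheta_k^2e[k]^2\le\int_0^T\hat e^2/\ell\,dt$. Cauchy--Schwarz and \eqref{eq:D} therefore give
\begin{align*}
\int_0^T\langle w,\dot e\rangle\,dt\ge{}&\langle\Pi\bar w(T),e(T)\rangle-\delta S\\
&-\delta\sqrt{2\tau\rho JS}-O(Z^2).
\end{align*}
Define $Y\ge0$ by $Y^2=\delta S+\|\Pi\bar w(T)\|^2/\beta$. Add \eqref{eq:y} to the last inequality, and use \eqref{eq:consts} together with
\[
\tfrac1\beta\|\Pi\bar w\|^2+\langle\Pi\bar w,e\rangle+\tfrac\beta2\|e\|^2\ge0 .
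\]
The result is
\begin{equation}\label{eq:first}
(1-\sigma)J\le Y^2+\chi\eta Y\sqrt J+O(Z^2).
\end{equation}

\emph{Step 3: second estimate.} Let $\Gamma=\Pi\bar w+\beta\hat e$. As $\Pi$ is an orthogonal projection,
\begin{align*}
\frac{d}{dt}\|\Pi\bar w\|^2&=2\delta\sum_i\frac{\xi_i}{\ell_i}(\Gamma_i-\beta\hat e_i)\hat e_i\\
&\le\delta\sum_i\frac{\xi_i}{\ell_i}\Big(\frac{\Gamma_i^2}\beta-\beta\hat e_i^2\Big).
\end{align*}
Integrating and using $\ell_i\ge\ut$ gives
\begin{equation}\label{eq:Y}
Y\le\chi\sqrt\gamma\,\|\Gamma\|_T+O(Z).
\end{equation}
We have $\bar w+\beta\hat e=v+\beta f+\delta\vartheta\hat e$. Also $(I-\Pi)\hat e=-(I-\Pi)d$, because $\Pi e=e$. Hence
\[
\Gamma=\Pi(v+\beta f+\delta\vartheta\hat e)-\beta(I-\Pi)d .
\]
By \eqref{eq:gap}, $\gamma\|\Pi v\|_T^2\le J$, and clearly $\|\hat e\|_T^2\le\tau S$. Together with \eqref{eq:df} and \eqref{eq:consts}, this gives
\[
\sqrt\gamma\,\|\Gamma\|_T\le K_0\sqrt J+\chi\eta^2Y+O(Z),
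\]
where $K_0=1+(1+1/p_*)\eta\le K-\eta$. Since $\chi K<1$, we have $\chi K_0<1$ and $\chi\eta<1/3$. So
\[
\frac{K_0}{1-\chi^2\eta^2}=K_0+\frac{(\chi K_0)(\chi\eta)\,\eta}{1-\chi^2\eta^2}\le K_0+\frac{3\eta}8 .
\]
Substituting in \eqref{eq:Y} yields
\begin{equation}\label{eq:second}
Y\le\chi\big(K-\tfrac\eta2\big)\sqrt J+O(Z).
\end{equation}

\emph{Step 4: exponential decay.} By \eqref{eq:first} and \eqref{eq:second},
\[
\sqrt{(1-\sigma)J}\le Y+\tfrac12\chi\eta\sqrt J+O(Z)\le\chi K\sqrt J+O(Z).
\]
As $\chi K<\sqrt{1-\sigma}$, we conclude that $J=O(Z^2)$, and then $S=O(Z^2)$, uniformly in $T$. Thus $\Pi v$, $\hat e$, $d$ and $f$ have $L^2$ norm $O(Z)$ on $[0,\infty)$. The same follows for $y$ and $e$, and for $\Pi x$, since $\gamma\|\Pi x\|\le\|e\|$ by \eqref{eq:gap}.

The vector $\tilde z=(\Pi x,\Pi v,y,\hat e)$ evolves linearly on its own, because on the root it is the state modulo $\A$. We may therefore take $z(0)=\tilde z(0)$. The class $\Sch(\ut,\tau)$ is invariant under forward time shifts, so
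\[
U(t):=\int_t^\infty|\tilde z|^2\le c\,|\tilde z(t)|^2\qquad(t\ge0)
\]
with $c$ independent of the schedule. Hence $\dot U\le-U/c$ almost everywhere, and $U$ decays exponentially. Growth over a time span $\tau$ is uniformly bounded, so $|\tilde z(t)|^2=O(U(t-\tau))$. Thus the transition maps of $\tilde z$ decay exponentially, uniformly in the starting time and the schedule.

\emph{Step 5: the whole network.} The root is isolated by definition. By Step 4 and Section~\ref{sec:alg}, it converges exponentially to a solution $x_i=r^*t+x^*$. Subtract this solution, which lies in $\A$, at every node of the network.

Order the components so that each edge between components points to an earlier one. Each component then follows its isolated dynamics, with an additive input to its measurements from earlier components. By induction that input decays exponentially. Since $\Pi=I$ outside the root, Step 4 and variation of constants show that the whole state of the component decays exponentially.
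\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:sharp}}
\begin{IEEEproof}
(a) The ring has an eigenvalue of modulus $2\rho\sin(\pi/n)$ and argument $\pi/2-\pi/n$. By Theorem~\ref{th:sync} and Lemma~\ref{lem:region}, $\delta_n>0$, and there is $u=u_n>0$ with $M(u)=2\tau\rho\sin(\pi/n)$ and
\begin{equation}\label{eq:ring}
\arctan\frac1{bu}+\arctan au+2\arctan u<\frac\pi n .
\end{equation}
Hence $u\to0$ and $bu\to\infty$. So $b\to\infty$, which gives $\delta_n\to0$ and $\delta_nb=2\beta+a\delta_n\to2\beta$. It follows that $M(u)\sim2u/\beta$, and therefore $u\sim\beta\tau\rho\pi/n$.

Multiply \eqref{eq:ring} by $n/\pi$. The last two terms on the left together tend to $(a+2)\beta\tau\rho=\sigma$. The first is asymptotic to
\[
\frac{n}{\pi bu}\sim\frac{\delta_nn^2}{2\pi^2\beta^2\tau\rho}\sim\frac{\delta_n}{\beta^2\tau\gamma_n}.
\]
This proves (a).

(b) The class contains the synchronous schedule, so $0<\delta<\beta$. Let all nodes update together, with intervals $\ell\tau$, where $\ell$ is either $1$ or $\ell_0=\ut/\tau<1$. Consider solutions along a real eigenvector for $\mu$, and let $e,w,y$ denote their scalar coefficients at the update times. Put
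\[
\epsilon=\sqrt{\delta\tau\mu},\qquad\zeta=\beta\epsilon/\delta>\epsilon,\qquad W=\epsilon w/\delta .
\]
One step of the algorithm reads
\begin{gather*}
e^+=e-\epsilon\ell(W+\zeta y),\qquad W^+=W+\epsilon e,\\
y^+=(1-p)y+pe .
\end{gather*}
As in Lemma~\ref{lem:modes}, synchronization forces $(e,W,y)\to0$. Since $\zeta^2=\beta^2\tau\mu/\delta$, we must bound $\zeta$ from below in terms of $p$ and $\ell_0$.

Suppose instead that there is a sequence of synchronizing systems, with the same $p$ and $\ell_0$, along which $\zeta\to0$. Then $\epsilon\to0$ too. Use the periodic schedule made of $\lfloor\pi/(2\epsilon)\rfloor$ steps with $\ell=1$, followed by $\lfloor\pi/(2\epsilon\sqrt{\ell_0})\rfloor$ steps with $\ell=\ell_0$.

We have $|y[k]|\le|y[0]|+(p/p_*)\max_{j<k}|e[j]|$. By the discrete Gronwall inequality, the transition matrices within one period are therefore bounded along the sequence. So the term $\epsilon\ell\zeta y$ changes $(e,W)$ by only $O(\zeta)$ over a period, for initial states of norm one. Without that term, the recursion is Euler's method with step $\epsilon$ for $e'=-\ell W$, $W'=e$.

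The two parts of the period are quarter turns of this oscillator. In the limit they act as
\[
(e,W)\mapsto(-W,e),\qquad(e,W)\mapsto\big(-\sqrt{\ell_0}\,W,\ e/\sqrt{\ell_0}\big).
\]
Hence a subsequence of the $3\times3$ period maps converges to a block triangular matrix whose upper left block is $\operatorname{diag}(-\sqrt{\ell_0},-1/\sqrt{\ell_0})$. Its spectral radius exceeds $1$, although all the period maps are Schur. This contradiction proves (b).
\end{IEEEproof}

\subsection{Proof of Corollary~\ref{cor}}
\begin{IEEEproof}
If 1) holds and $\rho<\hat\rho$, then $\sigma<1$, and Theorem~\ref{th:async} gives 2). Clearly 2) implies 3). If 3) holds, Theorem~\ref{th:sync} gives $0<p<2$ and $\kp_2>0$. Theorem~\ref{th:sharp}(a) then gives $\sigma\le1$ for every $\rho<\hat\rho$, which is \eqref{eq:top}.
\end{IEEEproof}

\end{document}
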